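# Uniform Asymptotics for Discrete Orthogonal Polynomials With General Weights: A Proof by Holomorphic Gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik, Kriecherbauer, McLaughlin, and Miller described the large degree behavior of polynomials orthogonal on $N$ nodes throughout the complex plane, with errors of order $1/N$. We give a short proof of their theorem in its full generality: unequally spaced nodes, any number of bands, voids and saturated regions, and hard edges. No contour problem is posed for the polynomials. Instead, a polynomial matrix is compared with explicit matrices that are holomorphic in whole discs. The comparison is made only off the real axis, and it may lose any power of $|\Im z|$. The maximum principle removes this loss, and the Cauchy–Pompeiu formula then bounds the error. The sine, Airy, and Tracy–Widom limits for the associated ensembles follow from the same estimate.

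## 1. Introduction

This paper is about polynomials orthogonal on a finite set. Let $x_0<\dots<x_{N-1}$ be real nodes carrying weights $w_n>0$; dependence on $N$ is suppressed throughout. For $k<N$, the monic polynomial $\pi_k$ of degree $k$ and the constant $\gamma_k>0$ are determined by
$$\sum_n\pi_k(x_n)\pi_l(x_n)w_n=\gamma_k^{-2}\delta_{kl}.$$
The recurrence coefficients are $a_k=\gamma_k^2\sum_nx_n\pi_k(x_n)^2w_n$ and $b_{k-1}=\gamma_{k-1}/\gamma_k$. The zeros of $\pi_k$ are simple and lie in $(x_0,x_{N-1})$. They also obey a classical exclusion principle.

**Proposition 1.1.** *Each interval $[x_n,x_{n+1}]$ contains at most one zero of $\pi_k$.*

*Proof.* If it contained two, $z'$ and $z''$, then $\pi_k(z)^2/((z-z')(z-z''))$ would be nonnegative at all nodes and positive at some. This contradicts orthogonality. ∎

### 1.1. Basic assumptions.

The setting is that of [1]. A function $\rho^0$ is analytic near $[a,b]$, is positive on $[a,b]$, and has integral one there. With $\omega(z)=\prod_n(z-x_n)$, the nodes, weights, and degree are given by
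$$\int_a^{x_n}\rho^0\,dx=\frac{2n+1}{2N},\qquad w_n=\frac{e^{-NV_N(x_n)}}{|\omega'(x_n)|},\qquad V_N=V+\frac\eta N,\qquad k=cN+\kappa .$$
Here $V$ and $\eta$ are real-analytic in a fixed complex neighborhood of $[a,b]$. The function $V$ and the number $c\in(0,1)$ are fixed, while $\eta$ and $\kappa$ may depend on $N$ and are uniformly bounded. Put
$$\vartheta(z)=\pi\int_z^b\rho^0(s)\,ds,\qquad S(z)=\sin N\vartheta(z).$$
The nodes are the zeros of $\cos N\vartheta$ in $[a,b]$, and
$$S(x_n)=ie^{-iN\vartheta(x_n)}=(-1)^{N-1-n}=\operatorname{sgn}\omega'(x_n).\tag{1.1}$$

### 1.2. The goal.

The main result of [1] is the asymptotic description of $\pi_k$ in Theorems 2.7–2.16 of that paper. It is stated in §2.3 and proved below without using any result of [1]. We also deduce the principal universality statements. The Hahn equilibrium measure, the tiling application, and the Gaussian profiles inside gaps treated in [1] are not revisited.

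### 1.3. Motivation and earlier work.

The proof in [1] adapts the steepest descent analysis of Deift, Kriecherbauer, McLaughlin, Venakides, and Zhou [5]. It reverses the triangularity of residues between chosen transition points, trades poles for jumps, and opens lenses. After further deformations near the gaps and endpoints, it appeals to the $L^2$ theory of singular integrals on a self-intersecting contour.

Parts of this scheme have since been streamlined. Bleher and Liechty [2] treat an infinite equally spaced lattice, which has no hard edges, and handle saturated regions by a local triangular factor. Wang and Wong [14] and Lin and Wong [9] treat particular one-band families using global Airy parametrices and a gamma function factor. These works still pass to a Riemann–Hilbert problem on a contour and rely on the theory of such problems for the error estimate.

We retain the interpolation matrix of [4, 1], and the theta function formula and Airy matching of [5]. Our two tools are also old. Lemma 5.1 is the easiest case of Levinson's log log theorem (see [10]), and error bounds with arbitrary powers of $|\Im z|^{-1}$ are familiar from resolvent estimates such as those of [7]. Lemma 5.4 is a quantitative relative of Cartan's lemma on holomorphic matrices, proved by the usual $\bar\partial$ method for Cousin problems. Other uses of $\bar\partial$ estimates and of a priori bounds for orthogonal polynomials appear in [11] and [13]. Our contribution is to show that these two lemmas replace all the steps listed in the first paragraph.

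### 1.4. Methodology.

We start from the matrix
$$\mathbf P(z)=\begin{pmatrix}\pi_k(z)&\displaystyle\sum_n\frac{w_n\pi_k(x_n)}{z-x_n}\\[2mm] \gamma_{k-1}^2\pi_{k-1}(z)&\displaystyle\gamma_{k-1}^2\sum_n\frac{w_n\pi_{k-1}(x_n)}{z-x_n}\end{pmatrix}.$$
By orthogonality, $\mathbf P=(\mathbb I+O(1/z))z^{k\sigma_3}$ at infinity. We use the Pauli matrices $\sigma_3=\operatorname{diag}(1,-1)$ and $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The argument has three steps.

1. Clearing the denominator of $\mathbf P$ gives a polynomial matrix whose columns are proportional at the nodes (§4).
2. Near each point of $[a,b]$ we write down a holomorphic matrix with the same proportionality. We compare it with one outer parametrix for nonreal $z$ (§§5.1–5.2).
3. The quotients of the true matrix by these parametrices are holomorphic and nearly agree on overlaps. This forces them to be near $\mathbb I$ (§5.3).

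The results are stated in §§2–3 and deduced in §§6–7. The Appendix verifies the theta function formula.

The positive constants $C,\delta$ may change from line to line. They, and all neighborhoods, are independent of $N$, which is always large. Subscripts $\pm$ denote boundary values from the half-planes $\mathbb C_\pm$, or the analytic continuations of these values. We call $f$ *real* if $f(\bar z)=\overline{f(z)}$. Powers and logarithms are principal.

## 2. Asymptotics of the Polynomials in the Complex Plane

### 2.1. The equilibrium measure.

Among measures $0\le\nu\le\rho^0dx$ of mass $c$ on $[a,b]$, let $\nu$ minimize
$$-\iint\log|x-s|\,d\nu(x)\,d\nu(s)+\int\Big(V(x)+\int_a^b\log|x-s|\rho^0(s)\,ds\Big)d\nu(x),$$
and let $\ell$ be the Lagrange multiplier. In the notation of [1], $\nu=c\mu^c_{\min}$. Put $\tilde\nu=\rho^0dx-\nu$ and
$$L(z)=\int\log(z-x)\,d\nu(x),\qquad m(x)=\nu([x,b]).$$
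Define $\tilde L,\tilde m$ in the same way from $\tilde\nu$, and set
$$L^0=L+\tilde L,\qquad \phi=V-\ell+\tilde L-L.$$
The function $\Re\phi$ is continuous near $[a,b]$. On $[a,b]$,
$$\Im L_\pm=\pm\pi m,\qquad \Im\tilde L_\pm=\pm\pi\tilde m,\qquad \vartheta=\pi(m+\tilde m).\tag{2.1}$$

We impose the genericity conditions under which [1] works.

* **(A1)** There are *bands* $I_j=(\alpha_j,\beta_j)$, with $a<\alpha_0<\beta_0<\dots<\alpha_G<\beta_G<b$, on which $\nu$ and $\tilde\nu$ have positive analytic densities. Each *gap* $[a,\alpha_0)$, $\Gamma_j=(\beta_{j-1},\alpha_j)$, $(\beta_G,b]$ is either a *void*, where $\nu=0$, or a *saturated region*, where $\tilde\nu=0$.
* **(A2)** At a band edge next to a void, the density of $\nu$ vanishes exactly like a square root. Next to a saturated region, the same holds for $\tilde\nu$.
* **(A3)** $\Re\phi$ is zero on bands, positive on voids, and negative on saturated regions.

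The strict inequalities in (A3) are recorded in §2.1.4 of [1] and used, also at $a$ and $b$, in §5.2 there. We list them because minimality alone gives only weak inequalities.

Set
$$\bar L^0=L^0\mp i\vartheta\quad\text{in }\mathbb C_\pm,\qquad \bar L^I=\tfrac12(V-\ell+\bar L^0).$$
Both functions are holomorphic across $(a,b)$, and $L_\pm=\bar L^I\pm i\pi m$ on bands. To each gap $\Gamma$ we attach a constant and two functions on $\mathbb C_\pm$:

| | $\theta_\Gamma$ | $\bar L^\Gamma$ | $\xi_\Gamma$ |
|---|---|---|---|
| void | $-2\pi m$ on $\Gamma$ | $L\pm i\theta_\Gamma/2$ | $\phi\mp i(\theta_\Gamma+\vartheta)$ |
| saturated | $2\pi\tilde m$ on $\Gamma$ | $L\pm i(\theta_\Gamma/2-\vartheta)$ | $-\phi\pm i(\theta_\Gamma-\vartheta)$ |

By (2.1), $\bar L^\Gamma=\Re L$ and $\xi_\Gamma=|\Re\phi|>0$ on $\Gamma$.

Let $z_0$ be a band edge adjacent to $\Gamma$. Put $\epsilon=1$ if $\Gamma$ lies to its right, and $\epsilon=-1$ otherwise. On the band, (2.1) gives $\xi_{\Gamma+}=-2\pi i(m-m(z_0))$, with $\tilde m$ in place of $m$ if $\Gamma$ is saturated. So $\xi_\Gamma^2$ has continuous real boundary values, and by reflection it is holomorphic at $z_0$. By (A2) it has a triple zero there. Hence
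$$\xi_\Gamma=\tfrac43t^{3/2},\qquad t(z_0)=0,\qquad \epsilon t'(z_0)>0,\tag{2.2}$$
for a real conformal map $t$ near $z_0$. We write $\zeta=N^{2/3}t(z)$.

### 2.2. Hyperelliptic functions.

Let $R(z)=\prod_j\sqrt{(z-\alpha_j)(z-\beta_j)}$ be cut on the bands, with $R\sim z^{G+1}$ at infinity. A real polynomial $p$ of degree less than $G$ with $\int_{\Gamma_j}p/R=0$ for $j=1,\dots,G$ has a zero in each $\Gamma_j$, so it vanishes. These $G$ integrals can therefore be prescribed arbitrarily, and they determine $p$.

Define $h$ on $\mathbb C\setminus(-\infty,\beta_G]$ by $h=\kappa\log z+O(1/z)$ and
$$h'(z)=\frac1{R(z)}\left[\frac1{2\pi i}\int_{\cup I_j}\frac{\eta'(x)R_+(x)}{x-z}\,dx+\kappa z^G+p(z)\right],\qquad \int_{\Gamma_j}(2h'-\eta')\,dx=0.\tag{2.3}$$
Let $ic_j$ be the constant value of $h_+-h_-$ on $\Gamma_j$. Put
$$\gamma=\eta(\beta_G)-2h(\beta_G),\qquad \Lambda=N\ell+\gamma,\qquad r_j=(N\theta_{\Gamma_j}-c_j)/2\pi.$$

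Let $\mathbf p$ be the vector of polynomials of degree less than $G$ with $\int_{\Gamma_j}\mathbf p/R=\mathbf e_j/2$, where $\mathbf e_j$ is the $j$th unit vector. On $\mathbb C\setminus[\alpha_0,\beta_G]$ put
$$\mathbf v(z)=\int_{\beta_G}^z\frac{\mathbf p}{R}\,ds=\mathbf v_\infty-\frac{\mathbf p_*}z+O(z^{-2}).$$
The period matrix $\tau$ is given by $\mathbf v_+-\mathbf v_-=-\tau\mathbf e_j$ on $\Gamma_j$. It is $i$ times a real positive definite matrix. Set
$$\Theta(\mathbf w)=\sum_{\mathbf n\in\mathbb Z^G}e^{\pi i\mathbf n\cdot\tau\mathbf n+2\pi i\mathbf n\cdot\mathbf w},\qquad F(\mathbf w)=\frac{\Theta(0)\,\Theta(\mathbf w+\mathbf r)}{\Theta(\mathbf r)\,\Theta(\mathbf w)},$$
with $F\equiv1$ if $G=0$. Finally, let
$$\lambda=\prod_j\Big(\frac{z-\alpha_j}{z-\beta_j}\Big)^{1/4},\qquad\lambda_1=\frac{\lambda+\lambda^{-1}}2,\qquad\lambda_2=\frac{\lambda-\lambda^{-1}}2,\qquad |I|=\sum_j(\beta_j-\alpha_j),$$
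$$\mathbf Y=\begin{pmatrix}\lambda_1F(\mathbf v-\mathbf v_\infty)&\lambda_2F(-\mathbf v-\mathbf v_\infty)\\ \lambda_2F(\mathbf v+\mathbf v_\infty)&\lambda_1F(-\mathbf v+\mathbf v_\infty)\end{pmatrix},\qquad \mathbf W=\mathbf Ye^{h\sigma_3},\qquad \mathbf B=\mathbf We^{(\gamma-\eta)\sigma_3/2}.$$
Write $(W,Z)$ for the first row of $\mathbf W$. The following facts are proved in the Appendix.

**Proposition 2.1.**

1. *$\mathbf W$ is real and holomorphic off $(-\infty,\beta_G]$. It has determinant one, and $\mathbf W=(\mathbb I+O(1/z))z^{\kappa\sigma_3}$ at infinity, uniformly in $N$. On bounded sets, $\|\mathbf W\|\le C|R|^{-1/2}$.*
2. *On bands, $\mathbf B_+=-i\mathbf B_-\sigma_1$. On each gap, with the two exterior gaps prolonged to infinity, $\mathbf W_+=\mathbf W_-e^{iN\theta_\Gamma\sigma_3}$.*
3. *$WZ=q_0\prod_{j=1}^G(z-z_j)/R(z)$, where $z_j\in[\beta_{j-1},\alpha_j]$ and $q_0=|I|F(-2\mathbf v_\infty)/4$. Moreover, $\delta\le F\le C$ on $\mathbb R^G$.*

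By part 2, the matrices
$$\mathbf W_\Gamma=\mathbf We^{\mp iN\theta_\Gamma\sigma_3/2},\qquad \mathbf B_\Gamma=\mathbf Be^{\mp iN\theta_\Gamma\sigma_3/2}\qquad(z\in\mathbb C_\pm)$$
are holomorphic across $\Gamma$. Write $(W_\Gamma,Z_\Gamma)$ for the first row of $\mathbf W_\Gamma$. Near compact subsets of $\Gamma$, the function $W_\Gamma$ is real and uniformly bounded. By part 3, it is bounded away from zero if $\Gamma$ is exterior, and its only possible zero near $\Gamma_j$ is $z_j$.

### 2.3. Results on the polynomials.

All estimates below are uniform. "Near $J$" means in a complex neighborhood of $J$.

**Theorem 2.2 (Outer asymptotics).** *On any closed set disjoint from $[a,b]$, the function $Wz^{-\kappa}$ for large $z$, and $W$ for bounded $z$, are bounded above and below in modulus, and*
$$\pi_k=e^{NL}W\,(1+O(1/N)).$$

**Theorem 2.3 (Leading and recurrence coefficients).**
$$\gamma_k^2=\frac{4e^\Lambda}{|I|F(-2\mathbf v_\infty)}(1+O(1/N)),\qquad \gamma_{k-1}^2=\frac{|I|e^\Lambda F(2\mathbf v_\infty)}4(1+O(1/N)),$$
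$$b_{k-1}=\frac{|I|}4\sqrt{F(2\mathbf v_\infty)F(-2\mathbf v_\infty)}\,(1+O(1/N)),$$
$$a_k=\frac{\sum_j(\beta_j^2-\alpha_j^2)}{2|I|}+\mathbf p_*\cdot\big(\nabla\log F(-2\mathbf v_\infty)-\nabla\log F(0)\big)+O(1/N).$$

**Theorem 2.4 (Voids, saturated regions, and hard edges).** *Let $J$ be a compact interval in a gap $\Gamma$; it may contain $a$ or $b$. If $\Gamma$ is a void, then near $J$*
$$\pi_k=e^{N\bar L^\Gamma}\big[W_\Gamma+O(1/N)\big].$$
*If $\Gamma$ is saturated, then near $J$*
$$\pi_k=e^{N\bar L^\Gamma}\big[(2W_\Gamma+O(1/N))\,g\cos N\vartheta+O(e^{-\delta N})\big].$$
*Here $g=1$ if $J\subset(a,b)$. Otherwise, with $\Gamma_{\rm E}$ denoting Euler's function,*
$$g=g(u)=\frac{\Gamma_{\rm E}(u+\frac12)}{\sqrt{2\pi}\,u^ue^{-u}},\qquad u=N\int_a^z\rho^0\ \text{ if }a\in J,\qquad u=N\int_z^b\rho^0\ \text{ if }b\in J.$$
*In this case the formula holds up to both sides of the cut $u\le0$, and $e^{N\bar L^\Gamma}u^{-u}$ is holomorphic near $J$. The terms $O(1/N)$ are holomorphic near $J$.*

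**Theorem 2.5 (Zeros in saturated regions).** *Let $J$ be a compact interval in a saturated region $\Gamma$. There are $\delta>0$ and a point $\hat z\in[-\infty,\infty]$ depending on $N$ such that, with $d=e^{-\delta N}$, every node $x_n\in J$ satisfies the following.*

* *If $x_n>\hat z$, then $\pi_k$ has a zero in $(x_n,x_n+d)$.*
* *If $x_n<\hat z$, then $\pi_k$ has a zero in $(x_n-d,x_n)$.*
* *If $x_n=\hat z$, then either $\pi_k(x_n)=0$ or both intervals contain a zero.*

*The interval spanned by these nodes contains at most one further zero. If present, it lies strictly between two consecutive nodes that enclose $\hat z$. If $a\in\Gamma$ then $\hat z=-\infty$, and if $b\in\Gamma$ then $\hat z=+\infty$.*

**Theorem 2.6 (Bands and their zeros).** *Near a compact interval $J$ in a band, $2W_\pm=A_Ie^{\pm i\Phi_I}$ with $A_I,\Phi_I$ real, holomorphic, and bounded, and $A_I\ge\delta$ on $J$. Moreover,*
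$$\pi_k=e^{N\bar L^I}\big[A_I\cos(\Phi_I+\pi Nm)+O(N^{-1}e^{\pi N|\Im m|})\big].$$
*Each zero in $J$ of $\pi_k$, or of the cosine, lies within $O(N^{-2})$ of exactly one zero of the other function.*

**Theorem 2.7 (Band edges).** *Near a band edge $z_0$ adjacent to $\Gamma$, the functions*
$$H_1=\sqrt\pi\,t^{1/4}(W_\Gamma+\epsilon e^{\eta-\gamma}Z_\Gamma),\qquad H_2=\sqrt\pi\,t^{-1/4}(W_\Gamma-\epsilon e^{\eta-\gamma}Z_\Gamma)$$
*are real, holomorphic, and bounded, and*
$$\pi_k=e^{N\bar L^I}\big[N^{1/6}(H_1+O(1/N))\,\mathcal F_1+N^{-1/6}(H_2+O(1/N))\,\mathcal F_2\big].$$
*If $\Gamma$ is a void, then $\mathcal F_1=\operatorname{Ai}(\zeta)$ and $\mathcal F_2=-\operatorname{Ai}'(\zeta)$. If $\Gamma$ is saturated, then*
$$\mathcal F_1=\operatorname{Bi}(\zeta)\cos N\vartheta+\epsilon\operatorname{Ai}(\zeta)\sin N\vartheta,\qquad \mathcal F_2=\operatorname{Bi}'(\zeta)\cos N\vartheta+\epsilon\operatorname{Ai}'(\zeta)\sin N\vartheta.$$
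*For $z-z_0=O(N^{-2/3})$ the bracket equals $N^{1/6}H_1(z_0)\mathcal F_1+O(N^{-1/6})$, where in the saturated case the error carries the factor $e^{N|\Im\vartheta|}$.*

◁ **Remark.** These are Theorems 2.7–2.16 of [1], with $\theta^0=2\vartheta$ and with $\hat z$ locating the "defect". Our $W,Z$ solve the same model problem as those of [1], so they agree by Liouville's theorem. Where the leading term is unbounded (at infinity, or for trigonometric factors off the real axis), errors must be measured against its size, as they are in the proofs of [1]. We have also adjusted some printed formulae of the preprint: the term $\eta'$ in the gap condition (2.3), the value $\theta_\Gamma=2\pi(1-c)$ for a saturated region at $a$, the phase of the hard edge amplitude, and the coefficients at a right band edge next to a saturated region. ▷

## 3. Universal Properties of the Associated Ensembles

Give each set $X$ of $k$ nodes a probability proportional to $\prod_{x<x'\in X}(x-x')^2\prod_{x_n\in X}w_n$. The correlation functions of these particles are the principal minors of the positive semidefinite kernel
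$$K(x_n,x_l)=\sqrt{w_nw_l}\sum_{j<k}\gamma_j^2\pi_j(x_n)\pi_j(x_l).$$
Let $\mathcal A(s,s')=(\operatorname{Ai}(s)\operatorname{Ai}'(s')-\operatorname{Ai}'(s)\operatorname{Ai}(s'))/(s-s')$ and $s^+=\max(s,0)$. Quotients are extended to the diagonal by continuity.

**Theorem 3.1 (Sine, Airy, and Tracy–Widom limits).** *Let $x,x'$ be nodes.*

1. *In a compact subset of a band,*
$$K(x,x')=\frac{\sin\pi N(m(x')-m(x))}{\pi N\sqrt{\rho^0(x)\rho^0(x')}\,(x-x')}+O(1/N).$$
2. *In a compact subset of a void $\Gamma$, $|K(x,x')|\le CN^{-1}e^{-N(\xi_\Gamma(x)+\xi_\Gamma(x'))/2}$.*
3. *Near a band edge adjacent to a void, with $\zeta=\zeta(x)$ and $\zeta'=\zeta(x')$,*
$$K(x,x')=\frac{N^{-1/3}}{\sqrt{\rho^0(x)\rho^0(x')}}\left|\frac{t(x)-t(x')}{x-x'}\right|\mathcal A(\zeta,\zeta')+O\big(N^{-2/3}e^{-\zeta^+-\zeta'^+}\big).$$
4. *Let $z_0$ be the band edge bounding an exterior void, and let $x_*$ be the extreme particle on that side. Then*
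$$\mathbb P\big(N^{2/3}t'(z_0)(x_*-z_0)\le s\big)\to\det(1-\mathcal A|_{[s,\infty)}).$$

*The same statements hold for the unoccupied nodes and their kernel, with $\tilde m$ in place of $m$ and saturated regions in place of voids.*

## 4. An Equivalent Problem for Holomorphic Matrices

### 4.1. Clearing the denominator: the transformation $\mathbf P\to\mathbf U$.

Put
$$\mathbf M=e^{\Lambda\sigma_3/2}\,\mathbf P\operatorname{diag}(1,\omega),\qquad \mathbf U=\mathbf Me^{-NV_N\sigma_3/2}.$$
The matrix $\mathbf M$ is polynomial, and $\mathbf U$ is holomorphic near $[a,b]$. We recover $\pi_k$ from
$$\pi_k=e^{(NV_N-\Lambda)/2}U_{11}.\tag{4.1}$$

Call a holomorphic $2\times2$ matrix on a disc $D$ *admissible* if

* at each node $x_n\in D$, its second column is $S(x_n)$ times its first, and
* its determinant has simple zeros at these nodes and no other zeros.

Since $S(x_n)=\pm1$, exchanging the columns preserves admissibility.

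**Lemma 4.1.** *The matrix $\mathbf U$ is admissible. If $\mathbf U_1$ and $\mathbf U_2$ are admissible, then $\mathbf U_1\mathbf U_2^{-1}$ is holomorphic on their common domain.*

*Proof.* By (1.1), $w_n\omega'(x_n)=S(x_n)e^{-NV_N(x_n)}$, which is the column condition for $\mathbf U$. So $\det\mathbf M$ vanishes at all nodes. It is monic of degree $N$, and therefore equals $\omega$.

If a matrix with columns $\mathbf u,\mathbf u'$ is admissible, then $(\mathbf u,(\mathbf u'-S\mathbf u)/\omega)$ is holomorphic and invertible. Thus every admissible matrix is a holomorphic invertible matrix times $\left(\begin{smallmatrix}1&S\\0&\omega\end{smallmatrix}\right)$. This common factor cancels in a quotient. ∎

### 4.2. The outer parametrix.

Set
$$\mathbf M_\infty=\mathbf We^{\Lambda\sigma_3/2}\operatorname{diag}(e^{NL},e^{N\tilde L}),\qquad \mathbf E_\infty=\mathbf M\mathbf M_\infty^{-1}.$$
Because $cN+\kappa$ is an integer, $\mathbf M_\infty$ has no jump on $(-\infty,a)$. Its determinant is $e^{NL^0}$. At infinity, both $\mathbf M$ and $\mathbf M_\infty$ have the form $(\mathbb I+O(1/z))e^{\Lambda\sigma_3/2}\operatorname{diag}(z^k,z^{N-k})$. Hence $\mathbf E_\infty$ is holomorphic on $\hat{\mathbb C}\setminus[a,b]$, and $\mathbf E_\infty(\infty)=\mathbb I$. Near $[a,b]$ we have $\mathbf E_\infty=\mathbf U\mathbf U_\infty^{-1}$, where
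$$\mathbf U_\infty=\mathbf M_\infty e^{-NV_N\sigma_3/2}=e^{NL^0/2}\,\mathbf B\,e^{-N\phi\sigma_3/2}.\tag{4.2}$$

## 5. Asymptotic Analysis

### 5.1. Estimates off the real axis.

Write $y=\Im z$. A scalar or matrix function $f$ depending on $N$ is *tame* on a bounded open set if $\|f(z)\|\le C|y|^{-p}$ at its nonreal points, for some $C$ and some integer $p\ge0$ independent of $N$. We write
$$f\simeq f_0\quad\text{if }N(f-f_0)\text{ is tame.}$$
Sums and products of tame functions are tame, so relations $\simeq$ between tame functions can be added and multiplied. If $\mathbf J\simeq\mathbb I$ and $1/\det\mathbf J$ is tame, then $\mathbf J^{-1}\simeq\mathbb I$. By Proposition 2.1, $\mathbf B^{\pm1}$ and $\mathbf B_\Gamma^{\pm1}$ are tame.

Since $e^{-s}\le1/s$, we have $e^{-\delta N|y|}\simeq0$. Near $[a,b]$ we have $\Im\vartheta\le-\delta y$ for $y>0$. Hence
$$\Xi:=1+e^{\mp2iN\vartheta}\quad(z\in\mathbb C_\pm)\qquad\text{satisfies}\qquad \Xi\simeq1,\quad \Xi^{-1}\simeq1,\tag{5.1}$$
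where the last relation uses $|\Xi|\ge1-e^{-\delta|y|}$.

**Lemma 5.1.** *If $f$ is holomorphic and tame on an open set, then it is bounded on compact subsets, uniformly in $N$. In particular, if $f$ is holomorphic and $f\simeq0$, then $f=O(1/N)$ on compact subsets.*

*Proof.* Only neighborhoods of real points $x$ need attention. On a small circle $|z-x|=r$ we have $|(z-x)^2-r^2|=2r|y|$. So $((z-x)^2-r^2)^pf(z)$ is bounded by $C(2r)^p$ on the circle, and hence inside it. This bounds $f$ for $|z-x|\le r/2$. ∎

**Lemma 5.2.** *On any bounded open set, $T=\omega e^{-NL^0}$ satisfies $T^{\pm1}\simeq1$.*

*Proof.* The function $\Delta(x)=\#\{n:x_n\le x\}-N\int_a^x\rho^0$ vanishes at $a$ and $b$, and $|\Delta|\le\frac12$. Integration by parts gives
$$|\log T|=\left|\int_a^b\frac{\Delta(x)}{z-x}\,dx\right|\le\log\frac C{|y|}.$$
The midpoint rule in the variable $\int_a^x\rho^0$ gives a second bound, $|\log T|\le C/(Ny^2)$. Combine the two using $|e^{w}-1|\le|w|e^{|w|}$ with $w=\pm\log T$. ∎

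### 5.2. Construction of local parametrices.

**Proposition 5.3.** *Every point of $[a,b]$ is the center of a disc $D$ carrying a real admissible matrix $\mathbf U_D$ such that $\mathbf J_D=\mathbf U_D\mathbf U_\infty^{-1}$ satisfies $\mathbf J_D^{\pm1}\simeq\mathbb I$ on $D$.*

*Proof.* In each case below $\det\mathbf J_D$ is $T$ or $\Xi$, so it suffices to prove $\mathbf J_D\simeq\mathbb I$. By reality we may take $y>0$.

**Gaps, including the points $a$ and $b$.** In a void, put
$$\mathbf U_D=\mathbf U_\infty\begin{pmatrix}1&S\\0&T\end{pmatrix}=\mathbf We^{NL\sigma_3}e^{(\Lambda-NV_N)\sigma_3/2}\begin{pmatrix}1&S\\0&\omega\end{pmatrix}.\tag{5.2}$$
In a saturated region, put
$$\mathbf U_D=\mathbf U_\infty\begin{pmatrix}T&0\\S&1\end{pmatrix}=\mathbf We^{-N\tilde L\sigma_3}e^{(\Lambda-NV_N)\sigma_3/2}\begin{pmatrix}\omega&0\\S&1\end{pmatrix}.\tag{5.3}$$
By Proposition 2.1 and the definition of $\theta_\Gamma$, the factor $\mathbf We^{NL\sigma_3}$, respectively $\mathbf We^{-N\tilde L\sigma_3}$, has no jump in $D$. So $\mathbf U_D$ is admissible. By (4.2),
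$$\mathbf B^{-1}\mathbf J_D\mathbf B=\begin{pmatrix}1&Se^{-N\phi}\\0&T\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}T&0\\Se^{N\phi}&1\end{pmatrix}.$$
We have $|S|\le e^{N|\Im\vartheta|}$. By (A3) and the continuity of $\Re\phi$, the off-diagonal entry is $O(e^{-\delta N})$ if $D$ is small. Lemma 5.2 finishes this case.

**Bands.** Continue the two boundary values of $\mathbf U_\infty$ to $D$ and add them. On the band, $\phi_-=-\phi_+$, $L^0_-=L^0_+-2i\vartheta$, and $\mathbf B_-=i\mathbf B_+\sigma_1$. Therefore
$$\mathbf U_D:=\mathbf U_{\infty+}+\mathbf U_{\infty-}=\mathbf U_{\infty+}\big(\mathbb I+ie^{-iN\vartheta}\sigma_1\big).\tag{5.4}$$
The last factor has determinant $1+e^{-2iN\vartheta}$ and equals $\mathbb I+S\sigma_1$ at the nodes. So $\mathbf U_D$ is admissible. Since $\phi_+=i\pi(\tilde m-m)$,
$$\mathbf B^{-1}\mathbf J_D\mathbf B=\begin{pmatrix}1&ie^{-2\pi iN\tilde m}\\ ie^{-2\pi iNm}&1\end{pmatrix}.$$
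Both $m'$ and $\tilde m'$ are negative on the band. Hence the off-diagonal entries are $O(e^{-\delta Ny})$, and so $\simeq0$.

**Band edges.** Suppose first that the adjacent gap $\Gamma$ is a void, and write $\xi=\xi_\Gamma$. By (2.2), $N\xi/2=\frac23\zeta^{3/2}$. For $y>0$, formula (4.2) becomes
$$\mathbf U_\infty=e^{N\bar L^0/2}\,\mathbf B_\Gamma\mathbf D,\qquad \mathbf D=\operatorname{diag}\big(e^{-N\xi/2},\,e^{N\xi/2+iN\vartheta}\big).\tag{5.5}$$
With the Airy functions evaluated at $\zeta$, define
$$\mathbf A=2\sqrt\pi\begin{pmatrix}\operatorname{Ai}&\operatorname{Bi}\\ \operatorname{Ai}'&\operatorname{Bi}'\end{pmatrix}\begin{pmatrix}1&S\\0&\epsilon\cos N\vartheta\end{pmatrix},\qquad \mathbf C=\begin{pmatrix}1&\epsilon\\-1&\epsilon\end{pmatrix},$$
$$\mathbf H=\mathbf B_\Gamma\mathbf C^{-1}t^{\sigma_3/4},\qquad \mathbf U_D=e^{N\bar L^0/2}\,\mathbf H\,N^{\sigma_3/6}\mathbf A.\tag{5.6}$$
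On the band, $\mathbf B_{\Gamma+}=-i\mathbf B_{\Gamma-}\sigma_1$ and $t_+^{\sigma_3/4}=i\epsilon\sigma_3t_-^{\sigma_3/4}$. Since $\sigma_1\mathbf C^{-1}=\epsilon\mathbf C^{-1}\sigma_3$, the matrix $\mathbf H$ has no jump. It is $O(|z-z_0|^{-1/2})$, so it is holomorphic in $D$. By Lemma 5.1 it is bounded on compact subsets. The Airy Wronskian is $1/\pi$, so $\det\mathbf U_D=2e^{N\bar L^0}\cos N\vartheta$, and $\mathbf U_D$ is admissible.

We have $\mathbf B_\Gamma^{-1}\mathbf J_D\mathbf B_\Gamma=\mathbf C^{-1}\zeta^{\sigma_3/4}\mathbf A\mathbf D^{-1}$. It remains to show that
$$\zeta^{\sigma_3/4}\mathbf A\mathbf D^{-1}\simeq\mathbf C.\tag{5.7}$$
Put $f=\operatorname{Bi}-i\epsilon\operatorname{Ai}$, so that $f(\zeta)=2e^{-i\epsilon\pi/6}\operatorname{Ai}(e^{-2\pi i\epsilon/3}\zeta)$. For $\epsilon\Im\zeta>0$, the classical expansions [12, §§9.2, 9.7] give
$$\mathbf k_1:=2\sqrt\pi\,e^{\frac23\zeta^{3/2}}\zeta^{\sigma_3/4}\binom{\operatorname{Ai}}{\operatorname{Ai}'}=\binom1{-1}+O(|\Im\zeta|^{-3/2}),$$
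$$\mathbf k_2:=\sqrt\pi\,e^{-\frac23\zeta^{3/2}}\zeta^{\sigma_3/4}\binom f{f'}=\binom11+O(|\Im\zeta|^{-3/2}).$$
Indeed, both errors are $O(|\zeta|^{-3/2})$, trivially so for $|\zeta|\le1$, except that the first has an additional term $O(e^{\frac43\Re\zeta^{3/2}})$ when $|\arg\zeta|\ge2\pi/3$. In that sector $\Re\zeta^{3/2}\le-|\Im\zeta|^{3/2}$.

For small $D$ we have $\epsilon\Im\zeta\ge\delta N^{2/3}y$, so both errors are $\simeq0$. The first column of the left side of (5.7) is $\mathbf k_1$. From the identity
$$S\operatorname{Ai}+\epsilon\cos N\vartheta\,\operatorname{Bi}=ie^{-iN\vartheta}\operatorname{Ai}+\epsilon\cos N\vartheta\,f,$$
the second column is
$$ie^{-N(\xi+2i\vartheta)}\,\mathbf k_1+\epsilon\,\Xi\,\mathbf k_2.$$
The function $\Re(\xi+2i\vartheta)$ is nonnegative for $y=0$. Its $y$-derivative tends to $2\pi\rho^0(z_0)>0$ as $z\to z_0$, because $\xi'=O(|z-z_0|^{1/2})$. So it is at least $\delta y$ for small $D$, and the second column is $\simeq\epsilon(1,1)^T$. This proves (5.7).

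If $\Gamma$ is saturated, then (4.2) reads $\mathbf U_\infty\sigma_1=e^{N\bar L^0/2}(\mathbf B_\Gamma\sigma_1)\mathbf D$. The matrix $\mathbf B_\Gamma\sigma_1$ has the same jump as $\mathbf B_\Gamma$. We apply the construction above to it, which replaces $\mathbf H$ by $\epsilon\mathbf H\sigma_3$, and exchange the columns back:
$$\mathbf U_D=\epsilon\,e^{N\bar L^0/2}\,\mathbf H\sigma_3N^{\sigma_3/6}\mathbf A\sigma_1.\tag{5.8}$$
∎

### 5.3. Error estimation.

**Lemma 5.4.** *Let $O_0,\dots,O_n$ be a fixed open cover of $\hat{\mathbb C}$, with $O_1,\dots,O_n$ bounded. Let $\mathbf E_j$ be holomorphic matrices on $O_j$, depending on $N$, with $\mathbf E_0(\infty)=\mathbb I$. Suppose that $\mathbf E_i=\mathbf E_j(\mathbb I+O(1/N))$ on compact subsets of each $O_i\cap O_j$. Then $\mathbf E_j=\mathbb I+O(1/N)$ on compact subsets of $O_j$.*

*Proof.* Take a smooth partition of unity $\chi_j$ with supports compact in $O_j$, and put $\mathbf F=\sum_i\chi_i\mathbf E_i$. On compact subsets of $O_j$,
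$$\mathbf F=\mathbf E_j(\mathbb I+O(1/N)),\qquad \bar\partial\mathbf F=\sum_i(\mathbf E_i-\mathbf E_j)\,\bar\partial\chi_i=\mathbf E_j\,O(1/N).$$
Thus $\|\bar\partial\mathbf F\|\le C\|\mathbf F\|/N$ everywhere. Also $\bar\partial\mathbf F$ is supported in a fixed bounded set, and $\mathbf F(\infty)=\mathbb I$. The Cauchy–Pompeiu formula
$$\mathbf F(z)=\mathbb I+\frac1\pi\iint\frac{\bar\partial\mathbf F(s)}{z-s}\,dA(s)$$
gives $\sup\|\mathbf F-\mathbb I\|\le CN^{-1}\sup\|\mathbf F\|$. The supremum on the right is finite, since $\mathbf F$ is continuous on the sphere. Hence $\mathbf F=\mathbb I+O(1/N)$, and the same follows for $\mathbf E_j$. ∎

**Proposition 5.5.** *For each disc of Proposition 5.3, $\mathbf E_D=\mathbf U\mathbf U_D^{-1}$ is real and holomorphic, and equals $\mathbb I+O(1/N)$ on compact subsets of $D$. Likewise, $\mathbf E_\infty=\mathbb I+O(1/N)$ on compact subsets of $\hat{\mathbb C}\setminus[a,b]$.*

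*Proof.* Holomorphy follows from Lemma 4.1. Cover the sphere by $\hat{\mathbb C}\setminus[a,b]$ and finitely many of the discs, including the given one. On overlaps,
$$\mathbf E_\infty=\mathbf E_D\mathbf J_D,\qquad \mathbf E_{D'}=\mathbf E_D\,\mathbf J_D\mathbf J_{D'}^{-1}.$$
The factors $\mathbf J_D^{\pm1}$ are holomorphic on $D\setminus[a,b]$. The factor $\mathbf J_D\mathbf J_{D'}^{-1}=\mathbf U_D\mathbf U_{D'}^{-1}$ is holomorphic on all of $D\cap D'$ by Lemma 4.1. All these factors are $\simeq\mathbb I$, so by Lemma 5.1 they are $\mathbb I+O(1/N)$ on compact subsets, real points included. Now apply Lemma 5.4. ∎

## 6. Discrete Orthogonal Polynomials: Proofs of the Theorems in §2.3

Along a given gap or band, the formula for $\mathbf U_D$ does not depend on $D$. So the matrices $\mathbf E_D$ define one holomorphic matrix $\mathbf E$ near any compact subinterval. By Cauchy's estimates, $\mathbf E-\mathbb I$ and $\mathbf E'$ are both $O(1/N)$ there.

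### 6.1. Outside $[a,b]$. Proof of Theorems 2.2 and 2.3.

On a closed set disjoint from $[a,b]$, Proposition 2.1 gives $\|\mathbf Y\|\le C$, $|Y_{12}|\le C/(1+|z|)$, and $|Y_{11}Y_{12}|\ge\delta/(1+|z|)$. Hence $|Y_{11}|\ge\delta$. Theorem 2.2 follows from $W=Y_{11}e^h$ and $\pi_k=e^{NL}(\mathbf E_\infty\mathbf W)_{11}$.

By orthogonality,
$$P_{11}P_{12}=\sum_n\frac{w_n\pi_k(x_n)^2}{z-x_n}=\gamma_k^{-2}\Big(\frac1z+\frac{a_k}{z^2}+\cdots\Big),\qquad \frac{P_{21}}{P_{11}}=\frac{\gamma_{k-1}^2}z+\cdots.$$
On a fixed large circle $T=1+O(1/N)$, so $\mathbf M=\mathbf E_\infty\mathbf M_\infty$ gives
$$e^\Lambda P_{11}P_{12}=Y_{11}Y_{12}+O(1/N),\qquad e^{-\Lambda}P_{21}/P_{11}=Y_{21}/Y_{11}+O(1/N).$$
Theorem 2.3 follows by comparing Laurent coefficients. We use the expansion of $\mathbf v$, the bounds on $F$, and
$$\lambda_1=1+O(z^{-2}),\qquad \lambda_2=\frac{|I|}{4z}+\frac{\sum_j(\beta_j^2-\alpha_j^2)}{8z^2}+O(z^{-3}).$$
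∎

### 6.2. Gaps. Proof of Theorem 2.4.

The gamma function enters only through the node polynomial.

**Lemma 6.1.** *Let $J\subset[a,b]$ be a compact interval containing at most one of $a,b$, and let $g$ be as in Theorem 2.4. Near $J$,*
$$\omega e^{-N\bar L^0}=2g\cos N\vartheta\,(1+O(1/N)),$$
*and the last factor is real and holomorphic.*

*Proof.* The quotient $Q=\omega e^{-N\bar L^0}/(2g\cos N\vartheta)$ equals $T/(\Xi g)$. By Lemma 5.1, it suffices to show that $Q$ is holomorphic and $Q\simeq1$. For $J\subset(a,b)$, holomorphy is clear, and $Q\simeq1$ by (5.1) and Lemma 5.2.

Suppose $J$ contains an endpoint. The function $\Gamma_{\rm E}(u+\frac12)\cos N\vartheta=\pm\pi/\Gamma_{\rm E}(\frac12-u)$ is holomorphic, with simple zeros exactly at the nodes. The function $N\bar L^0-u\log u$ has continuous real boundary values: beyond the endpoint, both terms have imaginary part $\pi u$ (at $a$) or $-\pi u$ (at $b$) when approached from above. So it is holomorphic, and hence so is $Q$.

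Stirling's formula gives $g(u)^{\pm1}=1+O(1/|u|)$ for $\Re u\ge0$. The reflection formula gives $g(u)g(-u)=1/\Xi$. Use $Q=T/(\Xi g(u))$ where $\Re u\ge0$, and $Q=Tg(-u)$ elsewhere. Since $|u|\ge\delta N|y|$, we get $Q\simeq1$. ∎

Let $(\hat W,\hat Z)=(W_\Gamma,Z_\Gamma)+O(1/N)$ be the first row of $\mathbf E\mathbf W_\Gamma$. In a void, (4.1) and (5.2) give $\pi_k=e^{N\bar L^\Gamma}\hat W$. In a saturated region, (4.1) and (5.3) give
$$\pi_k=e^{N\bar L^\Gamma}\Big[\omega e^{-N\bar L^0}\,\hat W+e^{-N\xi_\Gamma+\eta-\gamma}\,S\hat Z\Big].\tag{6.1}$$
The second term in the bracket is $O(e^{-\delta N})$ near $J$, and Lemma 6.1 evaluates the first. Finally, $\bar L^0-\bar L^\Gamma=\tilde L\mp i\theta_\Gamma/2$ is holomorphic near $J$, so at a hard edge $e^{N\bar L^\Gamma}u^{-u}$ is holomorphic too. ∎

### 6.3. Zeros in saturated regions. Proof of Theorem 2.5.

As in [1], the sign of $WZ$ decides the direction in which zeros are displaced. Work on a compact interval $J'\subset\Gamma$ that is a neighborhood of $J$ in $[a,b]$. By (6.1) and Lemma 6.1, for some $\delta>0$ the polynomial $\pi_k$ is a positive multiple on $J'$ of
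$$\Psi=\hat W\cos N\vartheta+\varrho\,S\hat Z,\qquad 0<\varrho(x)\le d^3,\quad d=e^{-\delta N}.$$
By Proposition 2.1, $WZ=(z_*-x)f(x)$ on $J'$, where $f>0$ and $f,1/f,f'$ are bounded. Here $z_*=z_j$ if $\Gamma=\Gamma_j$, $z_*=a-1$ if $a\in\Gamma$, and $z_*=b+1$ if $b\in\Gamma$. Thus $\hat W\hat Z/f=z_*-x+O(1/N)$, and its derivative is at most $-\frac12$. Let $\hat z$ be its zero. If it is negative throughout $J'$, put $\hat z=-\infty$; if positive, put $\hat z=+\infty$.

Let $x_n\in J$ satisfy $x_n\ge\hat z$ and $\hat Z(x_n)\ne0$. Then $\hat W\hat Z<0$ on $(x_n,x_n+d]$, so $\hat Z$ keeps its sign on $[x_n,x_n+d]$. At $x_n+d$, the function $\hat W$ has the opposite sign and modulus at least $d/C$. Also $\cos N\vartheta(x_n+d)$ has the sign of $S(x_n)$ and modulus at least $d/C$.

The first term of $\Psi$ therefore dominates at $x_n+d$, and it has the sign of $-S(x_n)\hat Z(x_n)$. But $\Psi(x_n)$ has the sign of $S(x_n)\hat Z(x_n)$. So there is a zero in $(x_n,x_n+d)$. Symmetrically, if $x_n\le\hat z$ and $\hat Z(x_n)\neq0$, there is a zero in $(x_n-d,x_n)$. If $\hat Z(x_n)=0$, then $x_n=\hat z$ and $\pi_k(x_n)=0$.

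We have found a zero in every interval $[x_n,x_{n+1}]\subset J$ whose interior does not contain $\hat z$. Proposition 1.1 gives the remaining assertion. ∎

### 6.4. Bands and band edges. Proof of Theorems 2.6 and 2.7.

Near a compact interval in a band, (4.1) and (5.4) give
$$\pi_k=e^{N\bar L^I}\big[\hat W_+e^{i\pi Nm}+\hat W_-e^{-i\pi Nm}\big],\qquad \hat W_\pm=(\mathbf E\mathbf W_\pm)_{11}=W_\pm+O(1/N).$$
By Proposition 2.1, $|W_\pm|$ is bounded above and below there. This defines $A_I,\Phi_I$ and proves the formula of Theorem 2.6. On the real axis $\hat W_-=\overline{\hat W_+}$, so the zeros of $\pi_k$ are the solutions of
$$\pi Nm+\Phi_I+\arg(\hat W_+/W_+)\in\tfrac\pi2+\pi\mathbb Z.$$
The third term is $O(1/N)$. With or without it, the left side has derivative at most $-\delta N$. This proves the statement on zeros.

At a band edge, the first row of $2\sqrt\pi\,e^{(\eta-\gamma)/2}\mathbf E\mathbf H$ is $(H_1,-H_2)+O(1/N)$. Substituting $\mathbf U=\mathbf E\mathbf U_D$ into (4.1), with $\mathbf U_D$ from (5.6) or (5.8), gives Theorem 2.7. Its last sentence holds because $\zeta$ is then bounded and $H_1(z)-H_1(z_0)=O(N^{-2/3})$. ∎

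## 7. Universality: Proof of Theorem 3.1

Let $\mathbf f$ be the first column of $e^{-N\bar L^0/2}\mathbf U$. The Christoffel–Darboux formula reads
$$K(x,x')=\frac{\det(\mathbf f(x),\mathbf f(x'))}{(x-x')\sqrt{\Omega(x)\Omega(x')}},\qquad \Omega=|\omega'|e^{-N\bar L^0}.$$
At nodes, Lemma 6.1 gives $\Omega=2\pi N\rho^0g\,(1+O(1/N))$, where $\delta\le g\le C$, and $g=1$ on intervals inside $(a,b)$. By (5.4), (5.2), and (5.6), we have $\mathbf f=\mathbf G\mathbf a$ with the following factors.

| region | $\mathbf G$ | $\mathbf a$ | $\det(\mathbf a(x),\mathbf a(x'))$ |
|---|---|---|---|
| band | $\mathbf E\mathbf B_+$ | $(e^{i\pi Nm},\,ie^{-i\pi Nm})^T$ | $2\sin\pi N(m(x')-m(x))$ |
| void | $\mathbf E\mathbf B_\Gamma$ | $(e^{-N\xi_\Gamma/2},\,0)^T$ | $0$ |
| edge | $\mathbf E\mathbf H$ | $2\sqrt\pi(N^{1/6}\operatorname{Ai},\,N^{-1/6}\operatorname{Ai}')^T$ | $4\pi(\zeta-\zeta')\mathcal A(\zeta,\zeta')$ |

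In each case $\mathbf G$ is holomorphic and bounded, so
$$\det(\mathbf f(x),\mathbf f(x'))=\det\mathbf G(x)\,\det(\mathbf a(x),\mathbf a(x'))+O\big(|x-x'|\,\|\mathbf a(x)\|\,\|\mathbf a(x')\|\big).$$
Up to $O(1/N)$, $\det\mathbf G$ is $1$ in the first two cases and $\epsilon/2$ in the third. At an edge, $\|\mathbf a\|\le CN^{1/6}e^{-\zeta^+}$ and $|\mathcal A(\zeta,\zeta')|\le CN^{1/3}e^{-\zeta^+-\zeta'^+}$. Parts 1–3 follow.

For part 4, part 2 shows that particles in the void at a fixed distance from $z_0$ occur with exponentially small probability, so those nodes can be ignored. The probability that the remaining nodes beyond the threshold are empty is
$$\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{x^{(1)},\dots,x^{(n)}}\det\big(K(x^{(i)},x^{(j)})\big)_{i,j\le n}.$$
On these nodes, part 3 gives $K(x,x)\le C_sN^{-1/3}e^{-\zeta}$. Each determinant lies between $0$ and $\prod_iK(x^{(i)},x^{(i)})$. Hence the inner sum is at most $C_s^n$, and by part 3 it is asymptotically a Riemann sum for $\int_{[s,\infty)^n}\det(\mathcal A(s_i,s_j))$. Dominated convergence gives the Fredholm determinant.

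Finally, we use particle–hole duality [3]. The probability of $X$ is proportional to
$$\prod_{x\in X}e^{-NV_N(x)}\prod_{x\in X,\ x'\notin X}|x-x'|^{-1}.$$
So the unoccupied nodes form the ensemble with data $(-V_N,N-k)$. For these data, $(\tilde\nu,-\ell)$ satisfies (A1)–(A3) with $\phi$ replaced by $-\phi$, which exchanges voids and saturated regions. ∎

## Appendix. The Model Matrix: Proof of Proposition 2.1

The construction is the classical one of [5]; see [8] for an alternative without theta functions.

### A.1. The scalar function $h$.

The function $\eta'R_+$, extended by zero off the bands, is uniformly Hölder continuous, so its Cauchy integral is uniformly bounded. Hence $h$ is real and is uniformly bounded on bounded sets, and its expansion at infinity is uniform. By the Plemelj formula, $h_++h_--\eta$ is constant on each band. The gap conditions in (2.3) make these constants equal, so $h_++h_-=\eta-\gamma$ on all bands. On $(-\infty,\alpha_0)$ we have $h_+-h_-=2\pi i\kappa$, and $e^{2\pi i\kappa}=e^{iN\theta_\Gamma}$ for either type of left exterior gap.

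### A.2. The matrix $\mathbf Y$.

Let $\mathcal R$ be the Riemann surface of $R$, on which $\mathbf v$ is the Abel map, changing sign between the sheets. Write $\equiv$ for congruence modulo $\mathbb Z^G+\tau\mathbb Z^G$. For $G>0$ we use the following textbook facts [6].

* $\Theta$ is even and $\mathbb Z^G$-periodic, and $\Theta(\mathbf w+\tau\mathbf e_j)=e^{-\pi i\tau_{jj}-2\pi iw_j}\Theta(\mathbf w)$. It vanishes at $(\mathbf n+\tau\mathbf n')/2$ for integer vectors with $\mathbf n\cdot\mathbf n'$ odd.
* (Riemann.) There is a vector $\mathbf k$ such that, whenever $P\mapsto\Theta(\mathbf v(P)-\mathbf d)$ is not identically zero, it has exactly $G$ zeros $P_j$, and $\sum\mathbf v(P_j)\equiv\mathbf d+\mathbf k$.
* (Abel.) Positive divisors of equal degree are linearly equivalent exactly when their $\mathbf v$-sums are congruent.
* (Riemann–Roch.) A positive divisor of degree $G$ on which no nonzero holomorphic differential vanishes is equivalent to no other positive divisor.

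By Poisson summation, $\Theta>0$ on $\mathbb R^G$. Since $\mathbf r$ is real, periodicity gives $\delta\le F\le C$ on $\mathbb R^G$.

We first locate the zeros of the denominators in $\mathbf Y$. The points
$$\mathbf v_+(\beta_{j-1})=-\tfrac12(\mathbf e_j+\dots+\mathbf e_G+\tau\mathbf e_j),\qquad j=1,\dots,G,$$
are zeros of $\Theta$, whereas $\mathbf v(\beta_G)=0$ is not. Taking $\mathbf d=0$ gives $\mathbf k\equiv\sum_{j=0}^G\mathbf v(\beta_j)$.

On $\Gamma_j$ the function $\lambda$ runs from $+\infty$ to $0$, so $\lambda(s_j)=1$ for some $s_j\in\Gamma_j$. On $\mathcal R$, the function $\lambda^2=R/\prod(z-\beta_j)$ has simple poles at $\beta_0,\dots,\beta_G$. It equals $-1$ at the points $s_j^*$ and $\infty^*$ of the second sheet lying over $s_j$ and $\infty$. Abel's theorem applied to $\lambda^2+1$ gives $\sum\mathbf v(s_j^*)\equiv\mathbf v_\infty+\mathbf k$.

No nonzero differential $p\,dz/R$ with $\deg p<G$ vanishes at all the $s_j^*$. Also $\Theta(\mathbf v(P)-\mathbf v_\infty)$ is nonzero at the point $\infty$ of the first sheet. Its zeros are therefore exactly the $s_j^*$. Thus on the first sheet, $\Theta(\mathbf v-\mathbf v_\infty)$ has no zeros, and the zeros of $\Theta(\mathbf v+\mathbf v_\infty)$ are cancelled by those of $\lambda_2$.

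It follows that $\mathbf Y$ is real and holomorphic off $[\alpha_0,\beta_G]$, with $\mathbf Y(\infty)=\mathbb I$. It depends on $N$ only through the uniformly bounded factors $\Theta(\pm\mathbf v\pm\mathbf v_\infty+\mathbf r)/\Theta(\mathbf r)$. This gives the bounds in part 1.

On bands, $\lambda_+=-i\lambda_-$ and $\mathbf v_++\mathbf v_-\in\mathbb Z^G$, so $\mathbf Y_+=-i\mathbf Y_-\sigma_1$. On $\Gamma_j$, the relation $F(\mathbf w-\tau\mathbf e_j)=e^{2\pi ir_j}F(\mathbf w)$ gives $\mathbf Y_+=\mathbf Y_-e^{2\pi ir_j\sigma_3}$. With §A.1 this proves part 2. The determinant of $\mathbf Y$ has no jumps and is $O(1/|R|)$ at the edges, so it equals one by Liouville's theorem.

### A.3. The product $WZ$.

By parts 1 and 2, $q=RWZ$ has no jumps and is bounded at the edges. It is thus a real polynomial of degree $G$, with leading coefficient $q_0$. On $I_j$, reality and the jump relation give $B_{12+}=-i\overline{B_{11+}}$. These entries are nonzero because $\det\mathbf B=1$. Hence
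$$q=-iR_+|B_{11+}|^2$$
has the strict sign $(-1)^{G-j}$ on $I_j$. So $q$ has a zero in each of the $G$ intervals $[\beta_{j-1},\alpha_j]$, which proves part 3. ∎
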